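\documentclass[cleveref,a4paper,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\def\ca#1{{\mathcal#1}}

\title{Graphs of Twin-width 2 Without $K_{t,t}$ Have Tree-width Below $9t$}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Twin-width measures how far a graph is from being reducible to one vertex by identifying twins.
Graphs of twin-width at most $2$ with no $K_{t,t}$ subgraph were shown to have tree-width $\ca O(t^{20})$ by Bergougnoux et al., and $\ca O(t)$ by Heinrich et al.
We prove that their tree-width is at most $9t-10$, and we construct such graphs of tree-width at least $8t-41$.
If $K_{t,t}$ is excluded only as an induced subgraph, the same proof bounds the tree-independence number by $6t-6$, improving the bound $84(t-1)$ of Bonnet and Chang.
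This second bound is optimal up to an additive constant, as we show by examples of tree-independence number at least $6t-18$.
\end{abstract}

\section{Introduction}

Twin-width was introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1}.
A graph has twin-width at most $d$ if its vertices can be merged, two sets at a time, so that each set always has both an edge and a non-edge to at most $d$ other sets.
The graphs of twin-width $0$ are the cographs.
Twin-width $4$, in contrast, already permits long subdivisions of arbitrary graphs~\cite{bbd}.
It is therefore natural to ask what structure the values in between enforce.

For sparse graphs, the threshold was located by Bergougnoux, Gajarsk\'y, Gu\'spiel, Hlin\v{e}n\'y, Pokr\'yvka and Soko{\l}owski~\cite{source}.
They proved that graphs of twin-width at most $2$ with no $K_{t,t}$ subgraph have tree-width $\ca O(t^{20})$, and that no bound exists for twin-width $3$, even when $t=2$.
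Heinrich, Lichter, Pakhomenko and Ra{\ss}mann~\cite{hlpr} reduced the bound to $\ca O(t)$, by ruling out a well-linked set of size $11k-5$ for a parameter $k\ge t$ linear in $t$.
They also showed that stable classes of twin-width $2$ have bounded rank-width.

Bonnet and Chang~\cite{bc} recently proved that every graph of twin-width at most $2$ has mim-width at most $8$.
They also treated the larger class in which $K_{t,t}$ is excluded only as an induced subgraph.
This class contains all cliques, so the appropriate parameter is the tree-independence number, and they bounded it by $84(t-1)$.

Complete bipartite graphs show that both bounds have the right order of magnitude.
We are not aware of any lower bounds beyond such elementary examples, which leaves the following question.

\medskip\noindent\textbf{Question.}
\emph{What are the optimal constants in these two linear bounds?}

\paragraph*{Our contribution}

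We answer the question for the tree-independence number, and we confine the constant for tree-width to the interval $[8,9]$.
The upper bounds are as follows.

\begin{theorem}\label{thm:upper}
Let $t\ge2$ and let $G$ be a graph of twin-width at most $2$.
\begin{enumerate}[(a)]
\item If $G$ has no $K_{t,t}$ subgraph, then its tree-width is at most $9t-10$.
\item If $G$ has no induced $K_{t,t}$, then its tree-independence number is at most $6t-6$.
\end{enumerate}
\end{theorem}

The proof builds the decomposition directly from a contraction sequence, without grids or well-linked sets.
It only needs the bound on the red degree for large parts (\Cref{thm:alt}).
On the negative side, we prove that little room is left.

\begin{theorem}\label{thm:lower}
For every $t\ge6$ there are graphs $G_1,G_2$ of twin-width at most $2$ such that
\begin{enumerate}[(a)]
\item $G_1$ has no $K_{t,t}$ subgraph and has tree-width at least $8t-41$;
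\item $G_2$ has no induced $K_{t,t}$ and has tree-independence number at least $6t-18$.
\end{enumerate}
\end{theorem}

Several of our tools come from earlier work.
Classifying parts as small or large by the biclique threshold, and bounding the black neighbourhood of a large part, appears in~\cite{scol,source}.
Following an inner edge of a red path until it disappears or one of its ends becomes pendant, grouping the parts between such edges, and moving a pendant part to its neighbour are the ideas behind the \emph{fringes} of Bonnet and Chang~\cite{bc}.
What we add is a vertex cut for each such edge that consists of only three small sets, a decomposition that uses only three cuts per bag, and the two constructions.

\section{Related Definitions and Tools}

Graphs are simple, and finite except for an auxiliary graph in \Cref{sec:lower}.
Two disjoint vertex sets are \emph{complete} if all edges between them are present, \emph{anticomplete} if none is, and \emph{homogeneous} in either case.
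A \emph{biclique} is a pair of sets complete to each other.
We write $\alpha(X)$ for the largest size of an independent subset of $X$, and $[n]$ for $\{1,\dots,n\}$.

\begin{definition}[Tree-width and tree-independence number]
A \emph{tree-decomposition} of $G$ consists of a tree $T$ and a nonempty subtree $T_v$ for each vertex $v$, such that $T_u$ meets $T_v$ for each edge $uv$.
The \emph{bag} of a node $x$ is $\{v: x\in T_v\}$.
The \emph{tree-width} of $G$ is the least $k$ for which some tree-decomposition has all bags of size at most $k+1$.
The \emph{tree-independence number} is the least $k$ for which some tree-decomposition has $\alpha(W)\le k$ for all bags $W$.
\end{definition}

We use the easy direction of the duality between tree-decompositions and brambles.

\begin{lemma}[Seymour and Thomas~\cite{st}]\label{lem:bramble}
Let $\ca B$ be a family of connected vertex sets of $G$, any two of which intersect or are joined by an edge.
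Then every tree-decomposition of $G$ has a bag that meets all members of $\ca B$.
\end{lemma}

Given a partition of $V(G)$, we join two parts by a \emph{black edge} if they are complete, and by a \emph{red edge} if they are not homogeneous.
As in~\cite{source}, we read contraction sequences backwards.

\begin{definition}[Uncontraction sequence and twin-width]
An \emph{uncontraction sequence} of an $n$-vertex graph $G$ is a sequence of partitions $\ca P^1,\dots,\ca P^n$ of $V(G)$, where $\ca P^1=\{V(G)\}$ and each $\ca P^{i+1}$ arises from $\ca P^i$ by splitting one part into two \emph{children}.
The graph has \emph{twin-width} at most $d$ if it has such a sequence in which every part of every $\ca P^i$ has red degree at most $d$.
\end{definition}

We speak of $\ca P^i$ as the partition at \emph{time} $i$, and of the following split as \emph{step} $i$.
The \emph{parent} of a part at time $i+1$ is the part at time $i$ that contains it.
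Subsets of homogeneous sets are homogeneous.
Hence the parents of the ends of a red edge are equal or are joined by a red edge.

\section{Proof of Theorem~\ref{thm:upper}}

We prove both statements at once.
Put $s=t-1$, and for $X\subseteq V(G)$ define
\[
\mu(X)=|X|,\ \ w=3s\ \text{ in case (a)},\qquad\quad \mu(X)=\alpha(X),\ \ w=2s\ \text{ in case (b)}.
\]
The function $\mu$ is monotone and subadditive.
Call $X$ \emph{small} if $\mu(X)\le s$, and \emph{large} otherwise.
Call $X$ \emph{light} if $\mu(X)\le w$.
Singletons are small, and no two large sets are complete to each other.
The proof has two steps.
\begin{itemize}
\item \textbf{Step I:} To each inner edge of a red path or cycle of large parts we assign a light set, its \emph{cut}. The cut does not change while the edge survives.
\item \textbf{Step II:} We show that the vertices involved in one split are covered by three light sets, apart from one exceptional case that needs two bags.
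\end{itemize}
Gluing the resulting bags gives the following statement.
It implies \Cref{thm:upper}, since $3w=9t-9$ in case (a) and $3w=6t-6$ in case (b).

\begin{theorem}\label{thm:alt}
Suppose that no two large sets are complete to each other, and that $G$ has an uncontraction sequence in which every large part has red degree at most $2$.
Then $G$ has a tree-decomposition with $\mu(W)\le 3w$ for every bag $W$.
\end{theorem}

\subsection{Proving Step I}

Fix a sequence as in \Cref{thm:alt}.
If $X$ and $Y$ are complete to each other, then $\alpha(X\cup Y)=\max(\alpha(X),\alpha(Y))$.
This gives the following in both cases.

\begin{observation}\label{obs:light}
A union of two small sets is light. So is a union of three small sets, two of which are complete to each other.
\end{observation}

For a large part $X$ at time $i$, let $B_i(X)$ be the union of its black neighbours.
This set is complete to $X$, so it is small.
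If $X'\subseteq X$ is a large part at time $i+1$, then $B_i(X)\subseteq B_{i+1}(X')$.
Note also that adjacent large parts are always joined by a red edge.

A \emph{link} is a red edge whose two ends are large and have red degree exactly $2$.

\begin{lemma}\label{lem:cuts}
One can assign to each link $XY$ at each time $i$ a light set $C_i(XY)$, its \emph{cut}, so that the following hold.
\begin{enumerate}[(i)]
\item $B_i(X)\cup B_i(Y)\subseteq C_i(XY)$.
\item If one end is split at step $i$, then each small child with a neighbour in the other end is contained in $C_i(XY)$.
\item Let $X'Y'$ be a red edge at time $i+1$ whose ends are large and have parents $X,Y$.
Then $B_{i+1}(X')\cup B_{i+1}(Y')\subseteq C_i(XY)$.
If $X'Y'$ is a link, then $C_{i+1}(X'Y')=C_i(XY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use backward induction on $i$. There are no links at time $n$.
Let $XY$ be a link at time $i$, named so that $Y$ is not split at step $i$.
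If $X$ is split, then $Y$ keeps its other red neighbour.
So in any case at most one part $X'\subseteq X$ is a red neighbour of $Y$ at time $i+1$.
Put $X'=\emptyset$ if there is none, and define
\[
C_i(XY)=\begin{cases}
C_{i+1}(X'Y)&\text{if $X'Y$ is a link},\\
B_{i+1}(X')\cup B_{i+1}(Y)&\text{if $X'$ is large and $X'Y$ is not a link},\\
X'\cup B_i(X)\cup B_{i+1}(Y)&\text{if $X'$ is small}.
\end{cases}
\]
This set is light by induction and \Cref{obs:light}, since $X'$ is complete to $B_i(X)$.
It always contains $B_i(X)\cup B_{i+1}(Y)$, which gives (i).
A small child of $X$ with a neighbour in $Y$ either equals $X'$ or lies in $B_{i+1}(Y)$, which gives (ii).
Statement (iii) follows from the definition and from (i) at time $i+1$.
\end{proof}

\subsection{Proving Step II}

At time $i$, consider the graph on the large parts whose edges are the red edges that are not links.
Its components are called \emph{clusters}.
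Every edge of this graph has an end of red degree $1$.
We can therefore fix in each cluster $\sigma$ a \emph{centre} $Z$ such that every other part of $\sigma$ has $Z$ as its only red neighbour.
These at most two other parts are the \emph{leaves} of $\sigma$.
No link is incident with a leaf.

Each red neighbour $R$ of $Z$ defines a light set, its \emph{port}:
\begin{itemize}
\item the set $R$ itself, if $R$ is small;
\item the cut $C_i(ZR)$, if $ZR$ is a link;
\item the set $B_i(R)$, if $R$ is a leaf.
\end{itemize}
Let $\partial\sigma$ be the union of $B_i(Z)$ and the at most two ports.
It contains every small part adjacent to a part of $\sigma$, and the cut of every link incident with $\sigma$.

A link at time $i+1$ is \emph{new} if the parents of its ends do not form a link.

\begin{lemma}\label{lem:step}
Let $X$ be the part split at step $i$.
If $X$ is small, there is no new link.
Suppose that $X$ is large and belongs to the cluster $\sigma$.
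Then the ends of every new link have their parents in $\sigma$, and one of the following holds.
\begin{enumerate}[(i)]
\item The union $W$ of $\partial\sigma$, the small children of $X$ and the cuts of the new links satisfies $\mu(W)\le3w$.
\item The new links form a $4$-cycle on the two children of $X$ and two leaves of $\sigma$, and the cuts of any two opposite new links together contain $\partial\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X',X''$ be the children of $X$, and consider a new link other than $X'X''$.
The parents of its ends are large and are joined by a red edge that is not a link.
So one of them has red degree $1$.
Splitting a third part could not raise this degree, hence one of the two parents is $X$.
Thus every new link is incident with a child of $X$, the part $X$ is large, and the parents lie in $\sigma$.

Let $Z$ be the centre of $\sigma$.
The ends of a new link other than $X'X''$ have as parents $Z$ and a leaf $Y$.
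By \Cref{lem:cuts}(i), its cut contains $B_i(Z)\cup B_i(Y)$.
We say that this link \emph{absorbs} the port of $Y$.
Let $\nu$ be the number of new links.
Unless (ii) holds, we will cover $W$ by three light sets.

Suppose $\nu=0$.
The union of $B_i(X)$ and the small children is light by \Cref{obs:light}.
The rest of $W$ consists of at most two ports if $X=Z$, and of $B_i(Z)$ and at most one port if $X$ is a leaf.

From now on let $\nu\ge1$.
Then $B_i(Z)$ lies in the cut of a new link.
Indeed, this could fail only if $X$ is a leaf and $X'X''$ is the only new link.
But then both children are red neighbours of $Z$, so $ZX'$ is a new link too.
Hence $W$ is the union of the $\nu$ new cuts, the unabsorbed ports and the small children.

If one child is small, the new links are all incident with the other child, and they absorb $\nu$ different ports.
So $W$ is a union of at most $\nu+(2-\nu)+1=3$ light sets.

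Assume that both children are large. Each has red degree at most $2$, so $\nu\le4$.
\begin{itemize}
\item If $\nu=1$, we have one cut and at most two ports.
\item If $\nu=2$, some port is absorbed. We have two cuts and at most one further port.
\item If $\nu=3$, we claim that the three cuts contain all ports.
Suppose that the port of a red neighbour $R$ of $Z$ is not absorbed.
Then the new links involve only one leaf $Y$, so they form a triangle on the three parts with parents $Y$ and $Z$.
None of these parts has another red neighbour, so $R$ is homogeneous to each of them.
This forces $X=Z$, and $R$ is complete to a child, say $X'$.
Therefore $R$ is small, and its port $R\subseteq B_{i+1}(X')$ lies in a new cut.
\item If $\nu=4$, each child is joined by new links to two parts other than its sibling.
So $X=Z$, there are two leaves, and the new links form a $4$-cycle.
Any two opposite links absorb both ports, which gives (ii).\qedhere
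\end{itemize}
\end{proof}

\subsection{Concluding the Main Proof}

\begin{proof}[Proof of \Cref{thm:alt}]
Assume that $V(G)$ is large, as otherwise one bag suffices.
At each time $i$ we maintain a tree $T$ whose nodes $z$ carry sets $W_z$ with $\mu(W_z)\le3w$.
We also maintain a node $x(P)$ for each large part $P$, and a nonempty subtree $T_v$ for each vertex $v$ that lies in a small part.
A subtree \emph{carries} a set if this set is contained in $W_z$ for all its nodes $z$.

\medskip\noindent\textbf{Invariant.}
\begin{enumerate}[(1)]
\item $T_v$ carries $\{v\}$, and $T_u$ meets $T_v$ whenever both are defined and $uv\in E(G)$.
\item If $T_v$ is defined and $v$ has a neighbour in a large part $P$, then $x(P)\in T_v$.
\item For each link $PQ$, the path from $x(P)$ to $x(Q)$ carries $C_i(PQ)$.
\item The map $x$ is constant on each cluster.
\end{enumerate}

At time $1$, we take a single node with the empty set.
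At time $n$ all parts are small, so by (1) the subtrees $T_v$ form a tree-decomposition whose bags are subsets of the sets $W_z$.
It remains to carry out step $i$, in which a part $X$ is split.
We first restore (1)--(3), and then (4).

\medskip\noindent\textbf{Restoring (1)--(3).}
Unless stated otherwise, a large part at time $i+1$ inherits the node of its parent.
If $X$ is small, we do nothing else.
Let $X$ be large, let $\sigma$ be its cluster, and apply \Cref{lem:step}.

In case (i), attach a new node $y$ to $x(X)$ and put $W_y=W$.
Assign $y$ to all large parts whose parent is in $\sigma$.
Add $y$ to each existing subtree $T_v$ such that $v$ has a neighbour in a part of $\sigma$.
This keeps $T_v$ connected by (2) and (4), and we have $v\in\partial\sigma\subseteq W_y$.

Now let $v$ lie in a small child of $X$.
Define $T_v$ as the union of $\{y\}$ and the paths from $y$ to $x(R)$, for all large parts $R\notin\sigma$ at time $i$ that contain a neighbour of $v$.
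For each such $R$, the pair $XR$ is a link, and $v\in C_i(XR)$ by \Cref{lem:cuts}(ii).
So $T_v$ carries $\{v\}$ by (3).
If $u$ is a neighbour of $v$ in a small part, then $T_u$ and $T_v$ share $y$.
Thus (1) and (2) hold at time $i+1$.

In case (ii), let $e_1,\dots,e_4$ be the new links in cyclic order, with cuts $C^1,\dots,C^4$.
Attach a new node $y_1$ to $x(X)$ and a new node $y_2$ to $y_1$, with
\[
W_{y_1}=C^1\cup C^2\cup C^3,\qquad W_{y_2}=C^3\cup C^4\cup C^1 .
\]
Both sets contain $\partial\sigma$.
Assign $y_1$ to the ends of $e_2$, and $y_2$ to the ends of $e_4$.
Add both nodes to each $T_v$ such that $v$ has a neighbour in a part of $\sigma$.
There is no small child, so (1) and (2) hold again.

In both cases (3) holds for the new links by construction.
Moreover, we have the following.
\begin{quote}
$(*)$ If the parents of two large parts $P,Q$ form a link $e$ at time $i$, then the path from $x(P)$ to $x(Q)$ carries $C_i(e)$.
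\end{quote}
Indeed, this path can gain a new node only if $e$ is incident with $\sigma$, and then $C_i(e)\subseteq\partial\sigma$.
Statement $(*)$ also holds when $X$ is small.
With \Cref{lem:cuts}(iii), it gives (3) for the remaining links.

\medskip\noindent\textbf{Restoring (4).}
Let $Y$ be a leaf of a cluster at time $i+1$, and let $Z$ be the centre.
Neither part lies on the $4$-cycle of case (ii).
So if their parents belong to the same cluster, then $x(Y)=x(Z)$ already.

Otherwise their parents form a link.
By $(*)$ and \Cref{lem:cuts}(iii), the path from $x(Y)$ to $x(Z)$ carries $B_{i+1}(Y)$.
Add this path to $T_v$ for every $v\in B_{i+1}(Y)$, and redefine $x(Y)=x(Z)$.
These subtrees stay connected by (2).
The only red neighbour of $Y$ is large, so all small parts adjacent to $Y$ lie in $B_{i+1}(Y)$, and (2) is preserved.
No link is incident with $Y$, so (3) is preserved too.
Treating every leaf in this way establishes (4).
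\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The bags above consist of three cuts.
Accordingly, we construct long graphs that are expensive to cut, and connect three of them so that some bag has to cut all three.

\subsection{Connecting Three Rails}

A \emph{rail of length $n$} is a graph with a partition $(X_1,\dots,X_n)$ that has two properties.
First, every edge lies within a part or joins consecutive parts.
Second, the partition can be refined to singletons by successive splits so that all red degrees stay at most $2$.
A \emph{separator} of the rail is a vertex set meeting all paths from $X_1$ to $X_n$.

\begin{lemma}\label{lem:three}
Let $\mu$ be cardinality (respectively, $\alpha$), and let $N\ge3\kappa$.
Suppose that a rail of length $2N$ has no $K_{q,q}$ subgraph (respectively, no induced $K_{q,q}$), and that $\mu(S)\ge\kappa$ for all its separators $S$.
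Then there is a graph of twin-width at most $2$, with no $K_{q+1,q+1}$ in the same sense, in which every tree-decomposition has a bag $W$ with $\mu(W)\ge3\kappa$.
\end{lemma}

\begin{proof}
Take three copies of the rail, with parts $X^a_j$ for $a\in\mathbb Z_3$.
For each $a$ and each $j\in[N]$, add a vertex $\rho^a_j$, called a \emph{rung}, whose neighbourhood is $X^a_{N+j}\cup X^{a+1}_{N+1-j}$.
The rungs are independent and have disjoint neighbourhoods.
So each side of a $K_{q+1,q+1}$ would contain at most one rung, and we would find a $K_{q,q}$ in one copy.

The partition into the sets $X^a_j$ and the single rungs can be refined to singletons with red degrees at most $2$, since each rung is homogeneous to each $X^a_j$.
To coarsen this partition, treat each $a$ in turn.
For $j=N,N-1,\dots,1$, merge $\rho^a_j$, then $X^a_{N+j}$, then $X^{a+1}_{N+1-j}$ into one growing part.
This part is always adjacent to at most two other parts, one along each of the two copies.
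Any other part can have red edges only to its two neighbours along its copy.
We end with three parts, which we merge arbitrarily.
Hence the twin-width is at most $2$.

Let $\ca B$ consist of all sets $V(P)\cup\{\rho^a_j\}$, where $P$ is a path from $X^a_1$ to $X^a_{2N}$ in copy $a$.
Such a path meets every part of its copy.
So $\rho^a_j$ has a neighbour on each such path in the copies $a$ and $a+1$.
It follows that $\ca B$ satisfies the hypothesis of \Cref{lem:bramble}.
Let $W$ be a bag meeting all members of $\ca B$.
If $W$ contains all $N$ rungs $\rho^a_j$ for some $a$, then $\mu(W)\ge N\ge3\kappa$.
Otherwise $W$ contains a separator of each copy.
The copies are pairwise anticomplete, so again $\mu(W)\ge3\kappa$.
\end{proof}

\subsection{Building Rails}

Start with a two-way infinite row of empty \emph{initial cells}, indexed by the integers.
We apply two operations, finitely many times within each initial cell.
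\begin{itemize}
\item \emph{Splitting} replaces a cell by several consecutive cells, which we regard as lying inside it.
\item \emph{Emitting} from a cell $X$ of the current row creates a new vertex in $X$. One or both of the cells next to $X$ are designated as the \emph{targets} of this vertex.
\end{itemize}
When an operation is applied to many cells, we use any order.
At the end, the \emph{final cells} are filled with the vertices of a \emph{base graph} $H$.
The graph $R$ consists of $H$ and the emitted vertices.
Each emitted vertex is joined to all vertices that are created \emph{later} inside its targets, including the base vertices.

For a final cell $X$, let $A(X)$ be the set of emitted vertices that have a target containing $X$.
Let $R_n$ be the subgraph induced by the vertices created inside the initial cells $1,\dots,n$, partitioned according to these cells.
Call $H$ \emph{admissible} if every finite stretch of final cells induces a rail in $H$, with the cells as parts.

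\begin{lemma}\label{lem:scheme}
Let $H$ be admissible.
\begin{enumerate}[(i)]
\item $R_n$ is a rail. In $R$, each separator of $R_n$ separates the initial cells of index below $1$ from those of index above $n$.
\item If a side of a finite biclique of $R$ contains at most one base vertex, then all but at most one of the vertices of some side lie in a single set $A(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replay the construction as a sequence of splits.
The parts are the single vertices emitted so far and the current cells, each containing the vertices yet to be created in it.
An emitted vertex is homogeneous to every cell, and non-consecutive cells are anticomplete.
So all red degrees are at most $2$.
Once the final cells are reached, continue with the refinement of $H$.
The second statement holds because edges never skip an initial cell.

(ii) Delete the base vertex from that side, if there is one.
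Consider the most recently created vertex of the remaining biclique.
It was created in a cell that contains or equals some final cell $X$.
All vertices of the opposite side were emitted earlier, so they belong to $A(X)$.
\end{proof}

In both constructions we single out certain matchings of $H$, called \emph{joints}, no edge of which lies on a $4$-cycle of $H$.
This has the following consequence.

\begin{observation}\label{obs:joints}
If each side of a biclique of $R$ contains at least two base vertices, then all its base vertices lie in one component of $H$ with the joints removed.
\end{observation}

\subsection{Case of the Tree-independence Number}

\begin{proof}[Proof of \Cref{thm:lower}(b)]
Put $s=t-2$ and perform $s-2$ rounds.
In each round, split every cell into two, and then emit from every cell one vertex that targets both neighbouring cells.

Each final cell $X$ receives two \emph{halves} $X^-$ and $X^+$, complete to each other.
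Each half is a copy of $[s]\times[s]$, and the vertices with a common first coordinate form a \emph{block}.
Two vertices of $X^-$ are adjacent if they are in the same block.
Two vertices of $X^+$ are adjacent if they are in different blocks.
Thus both halves, and the whole cell, have independence number $s$.
A joint matches each vertex of $X^+$ to the vertex with the same coordinates in $Y^-$, where $Y$ is the next final cell.

A joint is an edge cut of $H$.
So a $4$-cycle through one of its edges would use two of them, and their ends would be adjacent both in $X^+$ and in $Y^-$.
This is impossible.

\medskip\noindent\textbf{Admissibility.}
Split every cell into its halves. The red edges then form a matching.
For a matched pair, split off a block from one part, and then the corresponding block from the other.
The red degrees never exceed $2$, and the red edges form a matching again.
Repeat until all blocks are separated, and then do the same with single vertices.

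\medskip\noindent\textbf{Bicliques.}
The set $A(X)$ has two vertices from each round, emitted from the two neighbours of the cell that then contained $X$.
One of these neighbours is the sibling of that cell.
The vertex emitted from the sibling is adjacent to all members of $A(X)$ from earlier rounds.
So an independent subset of $A(X)$ has at most two vertices from its earliest round, and at most one from each later round.
Hence $\alpha(A(X))\le s-1$.

Suppose that $R$ has an induced $K_{s+1,s+1}$.
By \Cref{lem:scheme}(ii), each side contains at least two base vertices.
By \Cref{obs:joints}, they all lie in one final cell $X$.
An emitted vertex of the biclique has a neighbour in $X$, so it is complete to $X$ and has a neighbour on its own side.
Thus there is no such vertex, which contradicts $\alpha(X)=s$.

\medskip\noindent\textbf{Separators.}
Let $S$ be a separator of $R_n$. We claim that $\alpha(S)\ge2s-2$.
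Call a final cell \emph{blocked} if one of its halves contains $s$ independent vertices of $S$.
Such a set is a block if it lies in a half $X^+$, and it has one vertex from each block if it lies in a half $X^-$.
So at most one edge joins two such sets from different cells.
If two cells are blocked, we get $\alpha(S)\ge2s-1$.
Assume that at most one cell is blocked.

In an unblocked cell, the vertices outside $S$ meet both halves, so they induce a connected graph.
If consecutive cells $X,Y$ are unblocked, then some edge of their joint avoids $S$.
Indeed, choose a vertex outside $S$ in each block of $X^+$.
The $s$ partners of these vertices in $Y^-$ are independent, so they are not all in $S$.

By \Cref{lem:scheme}(i), it follows that there is exactly one blocked cell $X$.
Moreover, the base vertices outside $S$ to the left of $X$ lie in one component of $R-S$, and those to the right lie in another.
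In each round, one vertex was emitted from the cell containing $X$.
It has targets on both sides of $X$, so it belongs to $S$.
These $s-2$ vertices are pairwise non-adjacent and anticomplete to $X$.
Therefore $\alpha(S)\ge s+(s-2)$.

\medskip
Apply \Cref{lem:three} with $q=s+1$ and $\kappa=2s-2$.
We obtain a graph with no induced $K_{t,t}$ whose tree-independence number is at least $6s-6=6t-18$.
\end{proof}

\subsection{Case of Tree-width}

\begin{proof}[Proof of \Cref{thm:lower}(a)]
Put $m=\lfloor t/3\rfloor-1$ and $s=3m$.
We construct rails that have no $K_{s+2,s+2}$ subgraph and contain $8m$ disjoint paths between their ends.

\medskip\noindent\textbf{Emitted vertices.}
The construction is periodic.
The initial cells are alternately called $Z_0$ and $E$, and a period consists of a cell $Z_0$ and the following cell $E$.
To \emph{finish} a cell $Z$ means to split it into three cells $Z^L,Z^M,Z^R$.
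In steps 1--5, all emitted vertices target both neighbouring cells.
\begin{enumerate}
\item Emit from $E$ a set $J$ of $m$ vertices. Split $E$ into $Z_1,\dots,Z_5$.
\item Emit from $Z_0$ a set $K$ of $2m$ vertices. Finish $Z_0$.
\item For $j=1,5$, emit from $Z_j$ a set $F_j$ of $m$ vertices. Finish $Z_1$ and $Z_5$.
\item For $j=2,4$, emit from $Z_j$ a set $F_j$ of $m$ vertices. Finish $Z_2$ and $Z_4$.
\item Emit from $Z_3$ a set $F_3$ of $m$ vertices. Finish $Z_3$.
\item Emit sets $D_0,D_1,D_2$ of sizes $m,2m,m$ from $Z_0^R,Z_1^R,Z_2^R$, respectively, each targeting only its right neighbour.
Emit a set $D_3$ of size $m$ from $Z_3^L$, targeting only its left neighbour.
Also emit the mirror images $D'_0,\dots,D'_3$ of these sets under the reflection of the row about $Z_3$.
\end{enumerate}

We call $Z_0,\dots,Z_5$ \emph{zones}.
For each zone $Z$, write
\[
A(Z^M)=B,\qquad A(Z^L)=B\cup A^L,\qquad A(Z^R)=B\cup A^R .
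\]
The following table lists these sets. The zones $Z_4,Z_5$ are mirror images of $Z_2,Z_1$.
\[
\begin{array}{c|c|c|c|c}
Z& B & A^L & A^R & h\\\hline
Z_0& \text{the two adjacent sets }J & \text{the preceding }F_5 & F_1 & m\\
Z_1& K & D_0 & F_2 & m\\
Z_2& F_1 & D_1 & F_3\cup D_3 & 2m\\
Z_3& F_2\cup F_4 & D_2 & D_2' & m
\end{array}
\]
In every row, $|B|=s-h$ and $|A^L|=|A^R|=h$.
One checks from the table that no member of $B\cup A^L$ is emitted inside a target of another member, and likewise for $B\cup A^R$.
Hence $A(Z^L)$ and $A(Z^R)$ are independent sets of size $s$.

\medskip\noindent\textbf{The base graph.}
Fix a zone $Z$ and put $k=s+h$.
The zone receives a \emph{chain} with \emph{columns} $0,\dots,s+1$.
Column $i\in[s]$ consists of the vertices $x_{i,1},\dots,x_{i,k}$ and lies in $Z^M$.
Column $0$ consists of the $h$ vertices $x_{0,j}$ with $s<j\le k$ and lies in $Z^L$.
Column $s+1$ consists of the $h$ vertices $x_{s+1,j}$ with $1\le j\le h$ and lies in $Z^R$.
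The edges of the chain are the pairs $x_{i,j}x_{i+1,j'}$ with $j'\le j$.

Each of $Z^L,Z^R$ also receives a copy of $K_{s,s}$, whose sides we call \emph{inner} and \emph{outer}.
The joints are the following perfect matchings:
\begin{itemize}
\item between the inner side in $Z^L$ and $\{x_{1,j}: j\le s\}$;
\item between the inner side in $Z^R$ and $\{x_{s,j}: j>h\}$;
\item between the outer side in $Z^R$ and the outer side in the left cell of the next zone.
\end{itemize}
Each joint is an edge cut of $H$ that matches two independent sets, so none of its edges lies on a $4$-cycle.
The map $x_{i,j}\mapsto x_{s+1-i,\,k+1-j}$ extends to a left-right symmetry of the base graph of the zone.

\medskip\noindent\textbf{Admissibility.}
Split each $Z^M$ into its columns. The red edges still join only consecutive parts.
Order the vertices $x_{i,j}$ of a chain by decreasing $j$, and for equal $j$ by increasing $i$.

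In this order, split off one at a time the vertices with $i<j-s$.
None of them is incident with a joint, and all have $i<h$.
When the turn of $x_{i,j}$ comes, the vertices $x_{i+1,j'}$ with $j'>j$ and $x_{i-1,j'}$ with $j'\ge j$ have been split off.
So $x_{i,j}$ is complete to the rest of column $i+1$ and anticomplete to all other remaining parts.
Thus it gets no red edge.
This removes all of column $0$ from $Z^L$.
The symmetric procedure removes column $s+1$ from $Z^R$.

Now split each $K_{s,s}$ into its two sides, which are joined by a black edge.
Every side then has red degree $1$.
Consequently, the two ends of a joint edge can be split off one immediately after the other.
In between, one side has red degree at most $2$, and afterwards neither vertex has a red edge.
Use this to reduce all outer sides to singletons.

Finally, split off the remaining vertices of each chain in the order above.
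Each of them is again homogeneous to what remains of every column.
If it is incident with a joint, split off its partner right after it.
Hence $H$ is admissible.

\medskip\noindent\textbf{Bicliques.}
Suppose that $(P,Q)$ is a biclique with $|P|=|Q|=s+2$.
Let $P_0,Q_0$ be the sets of base vertices in $P,Q$.
Since $|A(X)|\le s$ for all $X$, \Cref{lem:scheme}(ii) gives $|P_0|,|Q_0|\ge2$.
By \Cref{obs:joints}, $P_0\cup Q_0$ lies in one copy of $K_{s,s}$ or in one chain.

Suppose that it lies in the $K_{s,s}$ of a cell $X$.
All emitted vertices of $P\cup Q$ belong to the independent set $A(X)$.
So one of $P,Q$ contains none of them and has size at most $s$, a contradiction.

Suppose that it lies in the chain of a zone $Z$.
One of $P_0,Q_0$ is contained in a single column $i$, say with second indices ranging from $j_1$ to $j_2$.
The other has at most $j_1$ vertices in column $i+1$ and at most $k-j_2+1$ in column $i-1$.
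Thus $|P_0|+|Q_0|\le k+2$.
If all emitted vertices of $P\cup Q$ are in $B$, then
\[
|P|+|Q|\le k+2+(s-h)=2s+2,
\]
a contradiction.
Otherwise we may assume by symmetry that $P$ meets $A^L$.
Then $Q_0$ lies in column $0$, so $P_0$ lies in column $1$, and the emitted vertices of $Q$ lie in $B$.
This gives $|Q|\le h+(s-h)=s$, again a contradiction.

\medskip\noindent\textbf{Disjoint paths.}
We select arcs in $R$.
In each chain, take all arcs $x_{i,j}\to x_{i+1,j}$.
Take all joints and one perfect matching of each $K_{s,s}$, directed from left to right.

For two sets of equal size that are complete to each other, let $U\to U'$ denote any perfect matching directed from $U$ to $U'$.
In each zone, take $A^L\to(\text{column }0)$ and $(\text{column }s+1)\to A^R$.
Also take
\[
J\to D_0,\qquad K\to D_1,\qquad F_1\to D_2,\qquad D_3\to F_4,
\]
where $J$ belongs to the preceding period.
Finally, take the reversed mirror images
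\[
D_0'\to J,\qquad D_1'\to K,\qquad D_2'\to F_5,\qquad F_2\to D_3',
\]
where $J$ and $K$ belong to the following period.
In each of these eight pairs, the set $D_j$ or $D'_j$ was emitted later and inside a target of the other set.
So the two sets are indeed complete to each other.

Every vertex of $R$ now has exactly one incoming and one outgoing arc.
The arcs between an initial cell $Z_0$ and the following cell $E$ are these:
\begin{itemize}
\item a joint, with $3m$ arcs;
\item $K\to D_1$, with $2m$ arcs;
\item $D_0\to(\text{column }0\text{ of }Z_1)$, with $m$ arcs;
\item $(\text{column }s+1\text{ of }Z_0)\to F_1$, with $m$ arcs;
\item $D_0'\to J$ for the set $D'_0$ emitted from this cell $Z_0$, with $m$ arcs.
\end{itemize}
These are $8m$ arcs, all directed from left to right.
By symmetry, the same holds between $E$ and the next cell $Z_0$.
A directed path that enters an initial cell must therefore leave it, and it can leave only to the right.
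So $R_n$ contains $8m$ disjoint paths from its first part to its last part, and all its separators have size at least $8m$.

\medskip
Apply \Cref{lem:three} with $q=s+2$ and $\kappa=8m$.
Since $s+3\le t$, the resulting graph has no $K_{t,t}$ subgraph.
Its tree-width is at least $24m-1=24\lfloor t/3\rfloor-25\ge8t-41$.
\end{proof}

\section{Conclusions}

Among graphs of twin-width at most $2$ with no induced $K_{t,t}$, the largest tree-independence number is $6t-\ca O(1)$.
Among those with no $K_{t,t}$ subgraph, the largest tree-width lies between $8t-41$ and $9t-10$.
We have not determined the leading constant in the latter case.

The proof of \Cref{thm:alt} places no restriction on the red degrees of parts with fewer than $t$ vertices.
Our examples, however, need the copies of $K_{s,s}$ precisely in order to split such parts.
This is a natural place to look for a better upper bound.

\medskip\noindent\textbf{Question.}
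\emph{What is the least $c\in[8,9]$ such that all graphs of twin-width at most $2$ with no $K_{t,t}$ subgraph have tree-width at most $ct+o(t)$?}

\end{document}
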